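\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts}
\usepackage{cite}

\def\Z{\mathbb{Z}}
\def\res{\operatorname{res}}
\def\g{\mathfrak{g}}
\def\bi{{\bar\imath}}

\title{On an infinite family of integrable lattice equations\\ with two continuum limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A known five-point lattice equation has both the Sawada--Kotera and the Kaup--Kupershmidt equations as continuum limits. We show that it is the second member of an infinite family of scalar rational lattice equations of unbounded order, and that every member except the first has the same two limits. For the whole family we construct an $L-A$ pair, infinitely many local conservation laws and commuting generalized symmetries, whose orders are found exactly, and multisoliton solutions in determinant form.
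\end{abstract}

\section{Introduction}

The subject of this paper is the family of differential-difference equations
\begin{equation}\label{fam}
\begin{split}
u_{n,t}=a_n\biggl(&\frac{u_{n+2k}u_na_{n+k}g_{n+k}}{u_{n+k}}-\frac{u_{n-2k}u_na_{n-k}g_{n-k}}{u_{n-k}}\\
&+u_n(g_{n+k}-g_{n-k})+g_n(u_{n+k}-u_{n-k})\biggr)
\end{split}
\end{equation}
for one function $u_n(t)$, $n\in\Z$, where
\[
a_n=u_n+1,\qquad g_n=\prod_{j=1}^{m-1}a_{n-k+jl}.
\]
The equations are numbered by an integer $m\ge1$. We put $(k,l)=(m/2,1)$ for even $m$ and $(k,l)=(m,2)$ for odd $m$, so that always $2k=ml$.

The first two members are known. For $m=1$ we have $g_n=1$ and obtain equation (39) of \cite{a16}, to which many five-point equations are reduced by difference substitutions \cite{a17}. For $m=2$ we have $g_n=u_n+1$, and \eqref{fam} becomes
\begin{equation}\label{rat}
\begin{split}
u_{n,t}=(u_n+1)\biggl(&\frac{u_{n+2}u_n(u_{n+1}+1)^2}{u_{n+1}}-\frac{u_{n-2}u_n(u_{n-1}+1)^2}{u_{n-1}}\\
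&+(2u_n+1)(u_{n+1}-u_{n-1})\biggr).
\end{split}
\end{equation}
This equation appeared in \cite{a16} and in the classification \cite{gyl17}. The equations with $m\ge3$ seem to be new.

Garifullin and Yamilov found that \eqref{rat} has two different continuum limits, the Sawada--Kotera and Kaup--Kupershmidt equations \cite{gy17}. In \cite{gy} they constructed its $L-A$ pair, derived conservation laws from it, and checked that the first three densities have the orders $0,2,4$. A nine-point symmetry of \eqref{rat} was found in \cite{gyl17}, and its singularity patterns were studied in \cite{mc25}. The other five-point analogues of these two partial differential equations have been extended to arbitrary order \cite{ap11,mnw22}. We know of no such extension of \eqref{rat}, and of no other lattice equation for which both limits have been found.

Section \ref{s2} compares \eqref{fam} with the known families and shows that both limits exist for every $m\ge2$. For every $m\ge1$ we then obtain an $L-A$ pair in Section \ref{s3}, conserved densities of all the orders $0,2k,4k,\dots$ in Section \ref{s4}, commuting symmetries of the orders $2k,4k,\dots$ in Section \ref{s5}, and multisoliton solutions in Section \ref{s6}.

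\section{Place of equations \eqref{fam} among the known families}\label{s2}

The Sawada--Kotera equation \cite{sk74} and the Kaup--Kupershmidt equation \cite{k80} are, respectively,
\begin{align}
U_\tau&=U_{xxxxx}+5UU_{xxx}+5U_xU_{xx}+5U^2U_x,\label{sk}\\
U_\tau&=U_{xxxxx}+5UU_{xxx}+\tfrac{25}2U_xU_{xx}+5U^2U_x.\label{kk}
\end{align}
Each has an infinite family of integrable approximations. Adler and Postnikov \cite{ap11} obtained \eqref{sk} from
\begin{equation}\label{ap}
u_{n,t}=u_n^2\Bigl(\prod_{j=1}^du_{n+j}-\prod_{j=1}^du_{n-j}\Bigr)-u_n\Bigl(\prod_{j=1}^{d-1}u_{n+j}-\prod_{j=1}^{d-1}u_{n-j}\Bigr),\quad d\ge2.
\end{equation}
Mikhailov, Novikov and Wang \cite{mnw22} found the family
\begin{equation}\label{mnw}
u_{n,t}=(1+u_n^2)\Bigl(u_{n+d}\prod_{j=1}^{d-1}\sqrt{1+u_{n+j}^2}-u_{n-d}\prod_{j=1}^{d-1}\sqrt{1+u_{n-j}^2}\Bigr),
\end{equation}
which leads to \eqref{kk} for $d\ge2$, see \cite{pw24}. Hamiltonian and recursion operators for the case $d=2$ are given in \cite{cmw20,pw24}.

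For $m\ge3$, no point transformation $u_n=\varphi(\hat u_n)$ turns \eqref{fam} into \eqref{ap} or \eqref{mnw}. Indeed, in \eqref{ap} and \eqref{mnw} the derivative of the right hand side with respect to $u_{n+d}$ is symmetric in $u_{n+1},\dots,u_{n+d-1}$, and point transformations preserve this property. For \eqref{fam} we have $d=2k$, and this derivative equals $a_nu_na_{n+k}g_{n+k}/u_{n+k}$, which is not symmetric. For $m=2$ there is a composition of Miura type transformations relating \eqref{rat} to \eqref{ap} \cite{a16}. We do not know whether such relations exist for $m\ge3$.

Now let $m\ge2$ and consider the substitution
\begin{equation}\label{sub}
u_n(t)+1=\alpha\exp\left(\frac{2\varepsilon^2}{3m}\,U\Bigl(\tau+\frac{8\kappa}{45m^2}\varepsilon^5t,\ x-\frac{4\kappa}{m^2-1}\varepsilon t\Bigr)\right),\quad x=\frac{\varepsilon n}k,
\end{equation}
where
\begin{equation}\label{alpha}
\alpha=\pm\frac{m-1}{m+1},\qquad \kappa=(m-1)^2\alpha^{m-1}=(m+1)^2\alpha^{m+1}.
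\end{equation}
\emph{As $\varepsilon\to0$, it turns \eqref{fam} into equation \eqref{sk} if $\alpha>0$, and into equation \eqref{kk} if $\alpha<0$:}
\[
\eqref{ap}\longrightarrow\eqref{sk}\xleftarrow{\ \alpha>0\ }\eqref{fam}\xrightarrow{\ \alpha<0\ }\eqref{kk}\longleftarrow\eqref{mnw}.
\]
The limit is understood, as usual, as the leading term of the Taylor expansion in $\varepsilon$. For $m=2$ we recover the backgrounds $u=-2/3$ and $u=-4/3$ of \cite{gy17}.

To prove this, put $a=\alpha e^b$, $v=\log|u|$, $\delta=\varepsilon\partial_x$, and denote the action of $\delta$ by a prime. Then $b=O(\varepsilon^2)$, and the shift by $k$ is $e^\delta$. With the notation
\begin{equation}\label{E}
E_n=\frac{u_{n+k}u_{n-k}a_ng_n}{u_n},
\end{equation}
equation \eqref{fam} takes the form
\[
\tfrac12b_t=(\sinh\delta)E+u\,(\sinh\delta)g+g\,(\sinh\delta)u.
\]
Since $ug'''+gu'''=(ug)'''-3(u'g')'$ and $u\delta^5g+g\delta^5u=\delta^5(ug)+O(\varepsilon^9)$, we get
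\[
\tfrac12b_t=J'+O(\varepsilon^9),\qquad J=\Bigl(1+\frac{\delta^2}6+\frac{\delta^4}{120}\Bigr)(E+ug)-\frac12u'g'.
\]
Here $E=aug\exp((2\cosh\delta-2)v)$ and $g=\alpha^{m-1}\exp(\Gamma b)$, where
\begin{gather*}
\Gamma=\frac{\sinh((m-1)\delta/m)}{\sinh(\delta/m)}=m-1+\gamma_2\delta^2+\gamma_4\delta^4+\dots,\\
\gamma_2=\frac{(m-1)(m-2)}{6m},\qquad \gamma_4=\frac{(m-1)(m-2)(3m^2-6m-4)}{360m^3}.
\end{gather*}
Let $F=a^{m+1}-a^{m-1}$. Up to $O(\varepsilon^8)$ we have
\begin{gather*}
E+ug=F\,(1+\gamma_2b''+\gamma_4b'''')+a^mu\bigl(v''+\tfrac1{12}v''''\bigr),\\
uv''=ab''-\frac au(b')^2,\qquad uv''''=ab'''',\qquad u'g'=(m-1)a^m(b')^2.
\end{gather*}
Hence $J=F+J_1b''+J_2(b')^2+J_3b''''+O(\varepsilon^8)$, where
\begin{align*}
J_1&=\frac{F_b}6+\gamma_2F+a^{m+1}=\frac{(m+1)^2a^{m+1}-(m-1)^2a^{m-1}}{3m}=\frac{F_{bb}}{3m},\\
J_2&=\frac{F_{bb}}6-a^m\Bigl(\frac a{a-1}+\frac{m-1}2\Bigr),\qquad
J_3=\frac{F_b}{120}+\Bigl(\gamma_4+\frac{\gamma_2}6\Bigr)F+\frac{a^{m+1}}4.
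\end{align*}
At $b=0$, for either sign in \eqref{alpha},
\begin{gather*}
F=-\frac{4m\kappa}{(m^2-1)^2},\qquad F_b=-\frac{2\kappa}{m^2-1},\qquad F_{bb}=0,\qquad F_{bbb}=2\kappa,\\
J_3=\kappa\,\frac{-3m^2(m+1)-2(m-2)(13m^2-6m-4)+45m^2(m-1)}{180m^2(m-1)(m+1)^2}=\frac{4\kappa}{45m^2}.
\end{gather*}
The two cases differ in the remaining coefficient: $J_2=\eta\kappa/(2m)$, where $\eta=0$ for $\alpha>0$ and $\eta=1$ for $\alpha<0$. Thus
\[
b_t=-\frac{4\kappa\,b'}{m^2-1}+\frac{8\kappa}{45m^2}\Bigl(b''''+\frac{15m}2bb''+\eta\frac{45m}8(b')^2+\frac{15m^2}4b^3\Bigr)'+O(\varepsilon^9).
\]
Substitution \eqref{sub} removes the first term, and at the order $\varepsilon^7$ we find
\[
U_\tau=\bigl(U_{xxxx}+5UU_{xx}+\tfrac{15}4\eta U_x^2+\tfrac53U^3\bigr)_x.
\]
This is \eqref{sk} for $\eta=0$ and \eqref{kk} for $\eta=1$.

\section{$L-A$ pair}\label{s3}

Let $T$ denote the shift $n\to n+1$, and let
\[
S=T^k,\qquad R=T^l,\qquad \Delta=R-1,\qquad\text{so that}\quad S^2=R^m.
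\]
Difference operators with coefficients in a difference field have a skew field of fractions, whose elements are called rational operators, and the conjugation $(y_nT^j)^\dagger=T^{-j}y_n$ extends to it \cite{cmw20}. A rational operator can be expanded into a Laurent series in $T^{-1}$ (the expansion at $\infty$) or in $T$ (the expansion at $0$). Both expansions are injective homomorphisms, and conjugation interchanges them. We write $O(1)$ for a series without positive powers at $\infty$, or without negative powers at $0$. The coefficient of $T^0$ at $\infty$ is denoted by $\res$. We omit the index $n$ on operators.

Introduce the operators
\begin{equation}\label{M}
M=\frac1{u_n}+R\Delta^{-1}=\frac1{u_n}(a_nR-1)\Delta^{-1},\quad
M^\dagger=\frac1{u_n}-\Delta^{-1}=\frac1{u_n}(R-a_n)\Delta^{-1},
\end{equation}
and put
\begin{equation}\label{L}
N=MS,\qquad H=(M^\dagger)^{-1},\qquad L=(N^\dagger)^{-1}N=HSMS.
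\end{equation}
The spectral problem $L\Delta\psi=\lambda\Delta\psi$ is the four-term equation
\begin{equation}\label{spec}
\frac{a_{n+k}\psi_{n+2k+l}-\psi_{n+2k}}{u_{n+k}}=\lambda\,\frac{\psi_{n+l}-a_n\psi_n}{u_n}.
\end{equation}
For $m=2$ it is the spectral problem of \cite{gy}, up to a shift of $\psi$ and the sign of $\lambda$. Writing that problem in the form \eqref{L} is what allows us to pass to arbitrary $m$. A ratio of an operator and its adjoint, with an evolution of the form \eqref{Nt} below, was used for a different lattice equation in \cite[Section 4]{ap11}. We also use the standard technique of projecting powers of $L$, cf.\ \cite{ap11,mnw22}.

It follows from \eqref{L} that $L^\dagger NL=N$. Therefore
\begin{equation}\label{orth}
(L^{-p})^\dagger N=NL^p,\qquad p\in\Z.
\end{equation}
For $p\ge1$ we expand
\[
L^p=\sum_{j\le pm}R^jy_n^{(j)}\ \ \text{at }\infty,\qquad L^{-p}=\sum_{j\ge-pm}R^jz_n^{(j)}\ \ \text{at }0,
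\]
and define the difference operator
\begin{equation}\label{A}
A_p=\sum_{j>0}(R^j-1)y_n^{(j)}-\sum_{j<0}(R^j-1)z_n^{(j)}.
\end{equation}
Let $\g$ be the set of operators $\Delta G$, where $G$ is a Laurent polynomial in $R$ with variable coefficients. This set is closed under sums, products and time differentiation, and it contains no nonzero operator of multiplication by a function. So $A_p$ is the only element of $\g$ such that
\begin{equation}\label{char}
A_p=L^p+O(1)\ \ \text{at }\infty,\qquad A_p=-L^{-p}+O(1)\ \ \text{at }0.
\end{equation}

\emph{For every $p\ge1$ the following three equations are equivalent:}
\begin{gather}
L_{t_p}=[A_p,L],\label{lax}\\
N_{t_p}+A_p^\dagger N+NA_p=0,\label{Nt}\\
u_{n,t_p}=a_n\bigl(\sigma^{(p)}_{n+k}-\sigma^{(p)}_n\bigr),\qquad \sigma_n^{(p)}=\res(HSMS)^p+\res(MSHS)^p.\label{flow}
\end{gather}
\emph{For $p=1$ and $t_1=t$, equation \eqref{flow} coincides with \eqref{fam}.} The $L-A$ pair of \eqref{fam} thus consists of \eqref{spec} and $\psi_t=\Delta^{-1}A_1\Delta\psi$, where $\Delta^{-1}A_1\Delta$ is a difference operator.

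For the proof consider
\[
D=-(A_p^\dagger N+NA_p)S^{-1}.
\]
It is a Laurent polynomial in $R$, because $A_p\in\g$ and both $M\Delta$ and $\Delta^\dagger M$ are Laurent polynomials. Let $c_n$ be the coefficient of $R^0$ in $A_p$. At $\infty$ we have $M=a_n/u_n+O(R^{-1})$ and
\[
A_p=L^p+c_n-y_n^{(0)}+O(R^{-1}),\qquad A_p^\dagger=-(L^{-p})^\dagger+c_n+z_n^{(0)}+O(R^{-1}).
\]
At $0$ we have $M=1/u_n+O(R)$ and
\[
A_p=-L^{-p}+c_n+z_n^{(0)}+O(R),\qquad A_p^\dagger=(L^p)^\dagger+c_n-y_n^{(0)}+O(R).
\]
In both cases the powers of $L$ cancel in $D$ by \eqref{orth}. So $D$ has neither positive nor negative powers of $R$. It is a function, for which we get two expressions:
\[
D=-\frac{a_n}{u_n}\bigl(c_n+c_{n+k}+z_n^{(0)}-y_{n+k}^{(0)}\bigr)=-\frac1{u_n}\bigl(c_n+c_{n+k}-y_n^{(0)}+z_{n+k}^{(0)}\bigr).
\]
Eliminating $c_n+c_{n+k}$ gives $-u_n^2D=a_n(S-1)(y_n^{(0)}+z_n^{(0)})$. Here $y_n^{(0)}+z_n^{(0)}=\sigma_n^{(p)}$, since
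\[
(L^{-p})^\dagger=NL^pN^{-1}=(MSHS)^p.
\]
Equation \eqref{Nt} says that $(1/u_n)_{t_p}=D$, and this is \eqref{flow}.

Equation \eqref{Nt} and its adjoint imply \eqref{lax} by differentiation of \eqref{L}. Conversely, the leading coefficients of the two expansions of $L$ are $u_na_{n+k}/u_{n+k}$ and $u_n/(a_nu_{n+k})$. They are functionally independent, so \eqref{lax} determines $u_{n,t_p}$ uniquely.

It remains to compute the first flow. By \eqref{M}, $H=u_n+u_n(R-a_n)^{-1}u_n$. Hence at $\infty$
\begin{equation}\label{exp}
\begin{gathered}
M=\frac{a_n}{u_n}+\sum_{i\ge1}R^{-i},\qquad H=\sum_{i\ge0}h_n^{(i)}R^{-i},\\
h_n^{(0)}=u_n,\qquad h_n^{(i)}=u_nu_{n-il}\prod_{j=1}^{i-1}a_{n-jl},\quad i\ge1.
\end{gathered}
\end{equation}
For $p=1$ and $0\le j\le m$, multiplication of these series gives
\begin{align*}
y^{(j)}_{n+jl}&=\sum_{i=0}^{m-j-1}h_n^{(i)}+\frac{a_{n-k+jl}}{u_{n-k+jl}}h_n^{(m-j)},\\
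z_n^{(-j)}&=\sum_{i=0}^{m-j-1}h^{(i)}_{n-k+(i+j)l}+\frac{a_n}{u_n}h^{(m-j)}_{n+k},
\end{align*}
which makes the operator $A_1$ explicit. The sums telescope because $u_n=a_n-1$. For $j=0$ we find, with $E_n$ given by \eqref{E},
\[
y_n^{(0)}=u_ng_{n-k}+E_{n-k},\qquad z_n^{(0)}=u_{n-k}g_n+E_n.
\]
Therefore
\[
\sigma^{(1)}_{n+k}-\sigma^{(1)}_n=E_{n+k}-E_{n-k}+u_n(g_{n+k}-g_{n-k})+g_n(u_{n+k}-u_{n-k}),
\]
and we arrive at \eqref{fam}.

\section{Conservation laws}\label{s4}

A function $\rho_n$ is a conserved density if its time derivative lies in the image of $T-1$. Its variational derivative $\delta\rho_n/\delta u_n=\sum_j\partial\rho_{n+j}/\partial u_n$ vanishes when the density is trivial, that is, a constant plus a total difference. The order of the density is the largest $j$ for which $\delta\rho_n/\delta u_n$ depends on $u_{n+j}$, see \cite{y06}. Densities of different orders are therefore linearly independent modulo trivial ones.

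As in \cite{gy}, we take the residues of powers of $L$. \emph{The functions
\[
\rho_n^{(0)}=\log(u_n+1),\qquad \rho_n^{(p)}=\res L^p,\quad p\ge1,
\]
are conserved densities of all equations \eqref{flow}, and the order of $\rho_n^{(p)}$ is exactly $2pk$.}

For $\rho_n^{(0)}$ this is clear from \eqref{flow}. The other functions are conserved by \eqref{lax} and the identity $\res[y_nT^j,z_nT^{-j}]=(1-T^{-j})(y_nz_{n+j})$. The first of them is $\rho_n^{(1)}=u_ng_{n-k}+E_{n-k}$.

To find the orders we need an explicit description of the residues. By \eqref{exp}, $\res(HSMS)^p$ is a finite sum over closed walks on $\Z$ which start at $n$. A walk consists of $2p$ descents, each followed by an ascent of length $k$. The descents are alternately of type $H$ and of type $M$, beginning with $H$. A descent goes from a point $s$ to $s-il$, where $i\ge0$. For type $H$ its weight is $h_s^{(i)}$. For type $M$ its weight is $a_s/u_s$ if $i=0$, and $1$ if $i>0$. Each walk contributes the product of its weights, which involves only the variables between its lowest and highest points.

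The total ascent is $2pk$, so these two points are at most $2pk$ apart. Equality means that all the ascents, and no nonzero descents, lie on the way from the lowest point to the highest one. The walk then has a single nonzero descent, of length $2pk$. If it is of type $M$, the contribution does not depend on the two extreme variables. There are $p$ walks in which it is of type $H$, and their contributions are shifts of
\[
h^{(pm)}_{n+2pk}\prod_{j=1}^{p-1}u_{n+2jk}\prod_{j=1}^p\frac{a_{n+(2j-1)k}}{u_{n+(2j-1)k}}.
\]
Hence $\delta\rho_n^{(p)}/\delta u_n$ does not depend on $u_{n+j}$ with $j>2pk$, and
\[
\frac{\partial}{\partial u_{n+2pk}}\frac{\delta\rho_n^{(p)}}{\delta u_n}=p\prod_{j=1}^{pm-1}a_{n+jl}\prod_{j=1}^{p-1}u_{n+2jk}\prod_{j=1}^p\frac{a_{n+(2j-1)k}}{u_{n+(2j-1)k}}\ne0,
\]
as required. In particular, equation \eqref{rat} has a conserved density of every even order. The cases $p\le2$ of this fact were checked in \cite{gy}.

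\section{Generalized symmetries}\label{s5}

\emph{The flows \eqref{flow} commute pairwise. The right hand side of the $p$-th flow is a function of $u_{n-2pk},\dots,u_{n+2pk}$ which depends on both extreme variables.}

Write $\partial_p$ for the derivative along the $p$-th flow, and consider
\[
C=\partial_{p'}A_p-\partial_pA_{p'}+[A_p,A_{p'}]\in\g.
\]
At $\infty$ we have $A_p=L^p-B_p$ with $B_p=O(1)$, and $\partial_{p'}L^p=-[B_{p'},L^p]$ by \eqref{lax}. This gives
\[
C=\partial_pB_{p'}-\partial_{p'}B_p+[B_p,B_{p'}]=O(1).
\]
The same calculation with $-L^{-p}$ in place of $L^p$ shows that $C=O(1)$ at $0$. So $C$ is a function belonging to $\g$, that is, $C=0$. Now \eqref{Nt} yields
\[
(\partial_{p'}\partial_p-\partial_p\partial_{p'})N=-C^\dagger N-NC=0,
\]
and the flows commute.

The function $\sigma_n^{(p)}$ is a sum over the walks of Section \ref{s4}, where the first descent may now be of either type. Since the last step is an ascent to $n$, all walks lie between $n-2pk$ and $n+(2p-1)k$. The lower bound is reached only if the first descent has length $2pk$, and the upper bound only if the last descent has this length. In each case the contribution depends on the extreme variable exactly when that descent is of type $H$. Thus exactly one term of $\sigma_n^{(p)}$ depends on $u_{n-2pk}$, and exactly one depends on $u_{n+(2p-1)k}$. The second assertion now follows from \eqref{flow}.

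\section{Soliton solutions}\label{s6}

It is noted in \cite{gy} that the link between \eqref{rat} and \eqref{ap} is hard to use for finding solutions, as it leads to discrete Riccati equations. Here we obtain solutions directly, for all $m$ and on any constant background $u=\alpha-1$ with $\alpha\ne0,\pm1$.

Let $M_0,N_0,L_0$ be the operators of Section \ref{s3} for this background. Then $L_0=\lambda(R)$, where
\[
\lambda(\zeta)=\zeta^m\frac{\alpha\zeta-1}{\zeta-\alpha},\qquad \lambda(1/\zeta)=1/\lambda(\zeta).
\]
Let $P_p$ be the polynomial part of $\lambda^p$ at $\zeta=\infty$, and let $\omega_p(\zeta)=P_p(\zeta)-P_p(1/\zeta)$. Then $\omega_p=\lambda^p+O(1)$ at $\infty$ and $\omega_p=-\lambda^{-p}+O(1)$ at $0$.

For an $r$-soliton solution we use indices $i=1,\dots,2r$ and put $\bi=i\pm r$. Take nonzero numbers $q_i=q_\bi$ and $\zeta_i$ such that
\begin{equation}\label{zeta}
\zeta_i\zeta_\bi=q_i^l,\qquad q_i^{2k}(\alpha\zeta_i-1)(\alpha\zeta_\bi-1)=(\zeta_i-\alpha)(\zeta_\bi-\alpha).
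\end{equation}
These relations express the product and the sum of $\zeta_i,\zeta_\bi$ through $q_i$. We assume that the $\zeta_i$ are distinct, that $\zeta_i\ne\alpha^{\pm1}$, and that $\zeta_i\zeta_j\ne1$ for all $i,j$. This holds for generic $q_1,\dots,q_r$. Define
\[
e_{i,n}=\beta_iq_i^n\exp\sum_p\bigl(\omega_p(\zeta_i)+\omega_p(\zeta_\bi)\bigr)t_p,
\]
with finitely many times $t_p$, and choose the constants $\beta_i$ so that
\begin{equation}\label{red}
(\alpha\zeta_\bi-1)e_{i,n+k}=(\zeta_i-\alpha)e_{\bi,n}.
\end{equation}
By \eqref{zeta}, the conditions for $i$ and $\bi$ are equivalent, so $\beta_1,\dots,\beta_r$ are arbitrary.

\emph{The function
\begin{equation}\label{sol}
u_n=\alpha\frac{f_nf_{n+k+l}}{f_{n+k}f_{n+l}}-1,\qquad
f_n=\det\left(\delta_{ij}+\frac{(1-\zeta_\bi)e_{i,n}}{\zeta_\bi\zeta_j-1}\right)_{i,j=1}^{2r},
\end{equation}
satisfies equation \eqref{fam} and all its symmetries \eqref{flow} wherever the denominators do not vanish.}

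We prove this by dressing with a rational wave function, in the spirit of the direct method of \cite{d79}. The main point is to preserve the special form of $N$. We treat $e_{1,n},\dots,e_{r,n}$ as independent variables and work in the field of rational functions of them. In this field $f_n,u_n,a_n\ne0$, as one sees by setting all $e_{i,n}=0$. So the construction of Section \ref{s3} applies.

Define
\begin{equation}\label{V}
V_n(\zeta)=1+(\zeta-1)\sum_{i=1}^{2r}\frac{\xi_{i,n}}{\zeta_i\zeta-1},\qquad \xi_{i,n}=e_{i,n}V_n(\zeta_\bi).
\end{equation}
The second relation is a linear system for $\xi_{i,n}$ with determinant $f_n$. We have $V_n(1)=1$. Also $V_n(0)\ne0$ and $V_n(\infty)\ne0$, because $V_n=1$ when all $e_{i,n}=0$. The formula for the determinant of a rank one perturbation, followed by a diagonal conjugation, gives
\[
f_nV_n(\zeta)=\det\left(\delta_{ij}+\frac{\zeta_\bi-\zeta}{\zeta_i\zeta-1}\cdot\frac{(1-\zeta_i)e_{i,n}}{\zeta_\bi\zeta_j-1}\right).
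\]
Put $\zeta=1/\alpha$ and replace $n$ by $n+k$. By \eqref{red}, the entries become $\delta_{ij}+(1-\zeta_i)e_{\bi,n}/(\zeta_\bi\zeta_j-1)$. After the renumbering $i\to\bi$, $j\to\bar\jmath$, this matrix differs from the one in \eqref{sol} only by transposition of the Cauchy matrix $1/(\zeta_\bi\zeta_j-1)$. As $\det(1+XY^{\mathsf T})=\det(1+XY)$ for diagonal $X$, we get
\begin{equation}\label{Va}
V_{n+k}(1/\alpha)=f_n/f_{n+k}.
\end{equation}

Let $V=V_n(R)$, with the coefficients $\xi_{i,n}$ written on the left, and let $W=\Delta V\Delta^{-1}$. We claim that the operator $N$ of the function \eqref{sol} satisfies
\begin{equation}\label{congr}
W^\dagger NW=N_0.
\end{equation}
By \eqref{M}, at $\infty$ we have
\begin{equation}\label{inv}
(\Delta^\dagger M\Delta)^{-1}=(a_nR-1)^{-1}-(R-1)^{-1}=\sum_{j\ge1}\Bigl(\prod_{s=1}^ja_{n-sl}^{-1}-1\Bigr)R^{-j}.
\end{equation}
For $M_0$ this operator is $\mu(R)$, where $\mu(\zeta)=(\alpha\zeta-1)^{-1}-(\zeta-1)^{-1}$. So \eqref{congr} means that \eqref{inv} is equal to $SVS^{-1}\mu(R)V^\dagger$. The latter operator is $O(R^{-1})$ at $\infty$. For $j\ge0$, its coefficient of $R^{-j}$ is the sum of all finite residues of
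\[
\zeta^{j-1}\mu(\zeta)V_{n+k}(\zeta)V_{n-jl}(1/\zeta).
\]
There is no pole at $0$, since $\mu(0)=0$. By \eqref{V} and the first relation \eqref{zeta}, the residues at $\zeta_\bi$ and $1/\zeta_i$ add up to
\[
(1-\alpha)\zeta_i^{-j}V_{n+k}(\zeta_\bi)V_{n-jl}(\zeta_i)\left(\frac{e_{\bi,n}}{\alpha\zeta_\bi-1}-\frac{e_{i,n+k}}{\zeta_i-\alpha}\right),
\]
which is zero by \eqref{red}. The remaining poles $1/\alpha$ and $1$ give
\[
\alpha^{-j}V_{n+k}(1/\alpha)V_{n-jl}(\alpha)-1.
\]
This must vanish for $j=0$, so $V_n(\alpha)=f_{n+k}/f_n$ by \eqref{Va}. For $j\ge1$ the coefficient is then
\[
\alpha^{-j}\frac{f_nf_{n+k-jl}}{f_{n+k}f_{n-jl}}-1=\prod_{s=1}^ja_{n-sl}^{-1}-1,
\]
in agreement with \eqref{inv}. This proves \eqref{congr}. Together with its adjoint it implies $L=WL_0W^{-1}$.

We turn to the time dependence. Consider the rational functions $Y_n(\zeta)$ whose only poles, apart from $0$ and $\infty$, are at most simple poles at the points $1/\zeta_i$, with
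\[
\operatorname*{Res}_{\zeta=1/\zeta_i}Y_n=\frac{1-\zeta_i}{\zeta_i^2}\,e_{i,n}Y_n(\zeta_\bi).
\]
This space contains $V_n$. It contains all $\zeta^jV_{n+jl}$, because $e_{i,n+l}=\zeta_i\zeta_\bi e_{i,n}$. It also contains $\partial_pV_n+\omega_pV_n$, because $\omega_p(1/\zeta_i)=-\omega_p(\zeta_i)$.

The functions $\zeta^jV_{n+jl}$ span the space. Indeed, by subtracting their multiples we can remove the poles of $Y_n$ at $0$ and $\infty$ and make $Y_n(1)=0$. The remainder has the form \eqref{V} without the term $1$. Its coefficients solve a homogeneous system with determinant $f_n$, so it is zero.

Consequently, $\partial_pV+V\omega_p(R)=\tilde AV$ for some Laurent polynomial $\tilde A$ in $R$. Setting $\zeta=1$, we see that the sum of the coefficients of $\tilde A$ is zero, so $\tilde A=G\Delta$. Then $A=\Delta G\in\g$ satisfies
\[
\partial_pW=AW-W\omega_p(R).
\]
The operators $W$ and $W^{-1}$ are $O(1)$ both at $\infty$ and at $0$. Hence $A=W\omega_p(R)W^{-1}+(\partial_pW)W^{-1}$ has the properties \eqref{char}, and so $A=A_p$. Finally, we differentiate \eqref{congr}:
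\[
W^\dagger\bigl(\partial_pN+A_p^\dagger N+NA_p\bigr)W=\omega_p(R)^\dagger N_0+N_0\,\omega_p(R)=0.
\]
This is equation \eqref{Nt}, and the proof is complete.

For example, let $r=1$ and $q_1=q$. Then
\[
f_n=1+\frac{(1-\zeta_2)e_{1,n}+(1-\zeta_1)e_{2,n}}{q^l-1}-\frac{(\zeta_1-\zeta_2)^2e_{1,n}e_{2,n}}{(q^l-1)^2(1+\zeta_1)(1+\zeta_2)}.
\]
Denote the second term by $\theta_n=\beta q^ne^{\Omega t}$ and put $s=q^k$. Eliminating $\zeta_1,\zeta_2$ by \eqref{zeta} and \eqref{red}, and reading $\Omega$ off the linearization of \eqref{fam}, we obtain
\begin{gather*}
f_n=1+\theta_n+B\theta_n^2,\qquad
B=\frac{s\bigl(q^l(\alpha s-1)^2-(s-\alpha)^2\bigr)}{(\alpha-1)(s+1)^2\bigl(\alpha(s^2q^l-1)+s^2-q^l\bigr)},\\
\Omega=\alpha^{m-1}(s-s^{-1})\Bigl(\alpha^2(s+s^{-1})+(\alpha^2-1)\sum_{j=1}^{m-1}q^{jl-k}\Bigr).
\end{gather*}
Take $\alpha$ from \eqref{alpha} and let $q\to1$. Then $B\to1/4$ for $\alpha>0$ and $B\to1/16$ for $\alpha<0$. One formula thus yields both the tau function $(1+\theta/2)^2$ of the Sawada--Kotera soliton and the tau function $1+\theta+\theta^2/16$ of the Kaup--Kupershmidt soliton, in accordance with Section \ref{s2}.

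\begin{thebibliography}{99}

\bibitem{a16} V.E. Adler, Integrable M\"obius invariant evolutionary lattices of second order, arXiv:1605.00018.

\bibitem{a17} V.E. Adler, Integrable 7-point discrete equations and evolution lattice equations of order 2, arXiv:1705.10636.

\bibitem{ap11} V.E. Adler and V.V. Postnikov, Differential-difference equations associated with the fractional Lax operators, J. Phys. A: Math. Theor. 44 (2011) 415203.

\bibitem{cmw20} S. Carpentier, A.V. Mikhailov and J.P. Wang, PreHamiltonian and Hamiltonian operators for differential-difference equations, Nonlinearity 33 (2020) 915--941.

\bibitem{d79} E. Date, On a direct method of constructing multi-soliton solutions, Proc. Japan Acad. Ser. A 55 (1979) 27--30.

\bibitem{gy17} R.N. Garifullin and R.I. Yamilov, On the integrability of a discrete analogue of the Kaup--Kupershmidt equation, Ufa Math. J. 9:3 (2017) 158--164.

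\bibitem{gy} R.N. Garifullin and R.I. Yamilov, On the integrability of a lattice equation with two continuum limits, arXiv:1708.03179.

\bibitem{gyl17} R.N. Garifullin, R.I. Yamilov and D. Levi, Classification of five-point differential-difference equations, J. Phys. A: Math. Theor. 50 (2017) 125201.

\bibitem{k80} D.J. Kaup, On the inverse scattering problem for cubic eigenvalue problems of the class $\psi_{xxx}+6Q\psi_x+6R\psi=\lambda\psi$, Stud. Appl. Math. 62 (1980) 189--216.

\bibitem{mc25} A. Marin and A.S. Carstea, Singularity confinement and proliferation of tau functions for a general differential-difference Sawada--Kotera equation, arXiv:2503.02364.

\bibitem{mnw22} A.V. Mikhailov, V.S. Novikov and J.P. Wang, Perturbative symmetry approach for differential-difference equations, Commun. Math. Phys. 393 (2022) 1063--1104.

\bibitem{pw24} E. Peroni and J.P. Wang, Hamiltonian and recursion operators for a discrete analogue of the Kaup--Kupershmidt equation, Open Commun. Nonlinear Math. Phys., Special Issue 1 (2024), arXiv:2306.14869.

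\bibitem{sk74} K. Sawada and T. Kotera, A method for finding $N$-soliton solutions of the K.d.V. equation and K.d.V.-like equation, Progr. Theor. Phys. 51 (1974) 1355--1367.

\bibitem{y06} R. Yamilov, Symmetries as integrability criteria for differential difference equations, J. Phys. A: Math. Gen. 39 (2006) R541--R623.

\end{thebibliography}

\end{document}
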